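\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ul}{\underline\ell}
\newcommand{\pa}{\partial}

\begin{document}

\title{The Einstein--Vlasov equations with data on a characteristic cone: existence up to the vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

In \cite{CCM} the Cauchy problem for the \emph{vacuum} Einstein equations with data on a light cone $C_O$ was reduced, in the spirit of \cite{Rendall}, to ordinary differential constraints and a system of wave equations. The latter is solved by the Cagnac--Dossa theorem \cite{Dossa}, which needs data that are traces of smooth functions. Chru\'sciel \cite{Chr} proved that this requirement is met when the free data are induced by a smooth metric, and so obtained smooth vacuum spacetimes up to the vertex $O$.

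Less is known for collisionless matter. Choquet-Bruhat and Chru\'sciel \cite{CBC} treated particles with a continuous range of positive masses. They assumed the data to be those of empty Minkowski spacetime near $O$, and left existence up to the vertex open. Chru\'sciel and Paetz \cite{ChP} gave a scheme for the constraints which allows a fixed mass. Patenou \cite{Pat} solved the constraints in temporal gauge. He excludes massless particles with momenta close to the generators, and leaves open which data have a smooth solution near $O$. The other characteristic existence theorems without symmetry that we know \cite{Tad,Tay,AMY,SSW} concern two intersecting null hypersurfaces, where there is no vertex.

Here we solve the problem \emph{up to the vertex}, in every spacetime dimension $n+1\ge4$ (Theorem~\ref{main}). The induced metric and the distribution function are free. They need only be smooth in polar coordinates, and no compatibility condition is imposed. Matter may be present at $O$, with a limit depending on the direction. Massive and massless particles may be present together, and the massless ones may move in all directions, \emph{including that of the generators}. The metric is smooth inside the cone and conormal along it, and the development is unique up to isometry near $O$.

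Such a result cannot be obtained by reduction to smooth solutions, because the development is in general not smooth, even when the data are traces of smooth functions (Theorem~\ref{sharp}). For massive particles the distribution function is singular along the geodesics issued from $O$, and the scalar curvature need not be differentiable at $O$. For massless particles in four dimensions the Ricci tensor has a term $(t-r)\log(t-r)$ at the cone, with an explicit coefficient.

We commute the wave equations with the scaling and Lorentz vector fields of \cite{Kl}; Dai and Yang \cite{DY} have used these for nonlinear wave equations in Minkowski spacetime with singular data on a cone. The transverse derivative is estimated along outgoing rays, as in \cite{LR}. For the Vlasov equation, lifted vector fields go back to \cite{FJS}, and fields adapted to the geodesic flow appear in \cite{Tay,LT}. The observation that degenerate bounds for massless particles can remain integrable on the mass shell is used in \cite{SSW}. Our new ingredient is one family of vector fields which resolves both the geodesics through the vertex and the particles grazing the cone. For massive particles it depends on the unknown metric, and the resulting loss of a derivative is repaired by a good unknown in the sense of Alinhac \cite{Al}. As in \cite{ChP}, the whole metric is fixed on the cone and the constraints determine a gauge source.

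\section{Einstein--Vlasov system.}

\subsection{Distribution functions.}

Let $n\ge3$, let $y=(t,\vec y)$ be coordinates on $\mathbb R^{n+1}$, $r=|\vec y|$, and let $\eta$ be the Minkowski metric. We set $C_O=\{t=r\}$ and $Y_O=\{t\ge r\}$. Greek indices refer to the coordinates $y$. If $g=\eta+h$ with $h$ small, the columns $e_0,\dots,e_n$ of the matrix
\[
e=(1+\eta^{-1}h)^{-1/2}
\]
form an orthonormal frame. Momenta are always given by their components in this frame, written $p=E(1,u)$ with $u\in\mathbb R^n$. The mass shells
\[
\cP_m=\{\eta(p,p)=-m^2,\ E>0\},\qquad \omega_p=E^{-1}dp^1\cdots dp^n,
\]
are then independent of $g$, so the tachyon problem of \cite{CBC} does not arise. We consider two distribution functions $f_0(y,p)$ and $f_1(y,p)$, on $\cP_0$ and $\cP_1$. The frame components of the stress energy tensor are
\[
T^{ab}=\sum_{m=0,1}\int_{\cP_m}f_m\,p^ap^b\,\omega_p .
\]

This covers any compact set of positive masses, because the geodesic trajectories are unchanged by $p\mapsto mp$. A species of mass $m$ with distribution $f$ contributes $m^{n+1}f(y,mp)$ to $f_1$. A distribution $f$ on the interior of the future cone, with measure $d^{n+1}p$ as in \cite{CBC}, contributes $\int m^{n+2}f(y,mp)\,dm$. Once $g$ is known, $f$ itself is recovered by transport.

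\subsection{Field equations and wave gauge.}

The Vlasov equation states that each $f_m$ is constant along the geodesic flow. The Einstein equations $S_{\alpha\beta}=T_{\alpha\beta}$ are equivalent to
\[
R_{\alpha\beta}=\Theta_{\alpha\beta}:=T_{\alpha\beta}-\frac{\mathrm{tr}\,T}{n-1}\,g_{\alpha\beta}.
\]
Put $\Gamma^\lambda=g^{\alpha\beta}\Gamma^\lambda_{\alpha\beta}$. Let $\hat\Gamma^\lambda$ be the same expression for a given metric $\hat g$, and call $H=\Gamma-\hat\Gamma$ the wave-gauge vector. One has the classical identities \cite{CB}
\begin{align}
R_{\alpha\beta}&=R^{(h)}_{\alpha\beta}+\tfrac12(g_{\alpha\lambda}\pa_\beta H^\lambda+g_{\beta\lambda}\pa_\alpha H^\lambda),\label{ricci}\\
R^{(h)}_{\alpha\beta}&=-\tfrac12g^{\lambda\nu}\pa_\lambda\pa_\nu g_{\alpha\beta}+\tfrac12(g_{\alpha\lambda}\pa_\beta\hat\Gamma^\lambda+g_{\beta\lambda}\pa_\alpha\hat\Gamma^\lambda)+Q_{\alpha\beta}(g)(\pa g,\pa g),\notag
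\end{align}
where $Q$ is quadratic in $\pa g$. The \emph{reduced system} consists of $R^{(h)}=\Theta$ and the Vlasov equation.

\section{Geometric initial data and the existence theorem.}

On $C_O$ we use $x^1=r$ and angular coordinates $x^A$. The generators are tangent to $\ell=\pa_1=\pa_t+\pa_r$, and we put $\ul=\pa_t-\pa_r$. Traces on $C_O$ are overlined. The data are
\begin{itemize}
\item a smooth family $\tilde g=\tilde g_{AB}(r,x^C)dx^Adx^B$, $r>0$, of metrics on $S^{n-1}$;
\item smooth functions $\bar f_m(r,x^A,p)\ge0$, $m=0,1$, which vanish for $p$ outside a fixed compact subset of $\cP_m$.
\end{itemize}
The remaining components of the metric on the cone are gauge, and we take
\begin{equation}\label{gbar}
\bar g=\eta+\bar h:=-dt^2+dr^2+\tilde g .
\end{equation}
Thus on $C_O$ the matrix $e$ fixes $\pa_t$ and $\pa_r$ and preserves the tangent spaces of the spheres.

Fix $\delta\in[1,2]$ and $t_*>0$, and let $\mathring g$ be the unit round metric. Let $d_k$ be the least number such that, for $0<r\le t_*$,
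\[
|\pa^I(r^{-2}\tilde g-\mathring g)|\le d_k\,(r/t_*)^\delta,\qquad |\pa^I\bar f_m|\le d_k\,t_*^{-2},\qquad |I|\le k+8,
\]
where $\pa^I$ is built from $r\pa_1$ and derivatives in the angles and in $p$. \emph{Our hypothesis is that every $d_k$ is finite.} It holds with $\delta=1$ whenever $r^{-2}\tilde g$ and $\bar f_m$ are smooth in polar coordinates up to $r=0$ and $r^{-2}\tilde g\to\mathring g$. It holds with $\delta=2$ if, moreover, $\tilde g$ is induced by a smooth metric in normal coordinates.

We denote by $Z$ the scaling field $y^\alpha\pa_\alpha$ or a generator of the Lorentz group, by $Z^I$ a product of $|I|$ such fields, and by $Z^{\le i}$ the collection of products with $|I|\le i$. For a positive weight $\varpi$, the notation $\phi=\cO(\varpi)$ means that $Z^I\phi=O(\varpi)$ for every $I$. Finally $\rho=1-r^2/t^2$.

\begin{definition}\label{dev}
A \textbf{regular development} of the data on $Y=Y_O\cap\{t\le t_*\}$ consists of a metric $g$, continuous on $Y$ and smooth for $t>r$, and functions $f_0,f_1$, such that
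\begin{enumerate}
\item[(i)] $g=\bar g$ on $C_O$, and $\pa g=\cO(t^{\delta-1})$;
\item[(ii)] $\pa(g-g_1)=\cO(\rho^\gamma t^{\delta-1})$ for some $\gamma>0$ and some metric $g_1$ which is smooth on $Y\setminus\{O\}$ and has trace $\bar g$;
\item[(iii)] $f_m$ is constant along each geodesic entering $Y$ through $C_O\setminus\{O\}$, where it equals $\bar f_m$, and $S_{\alpha\beta}=T_{\alpha\beta}$ for $t>r$.
\end{enumerate}
\end{definition}

In particular $g$ is Lipschitz on $Y$, and $C^1$ up to the cone away from $O$.

\begin{theorem}\label{main}
Let $k_0=2n+10$. There is $\varepsilon>0$, depending only on $n$ and the momentum supports, such that all data with $d_{k_0}\le\varepsilon$ have a regular development on $Y$. In it $T=\cO(1)$, and $f_0,f_1$ are bounded and have compact support in $p$. For $t>r$, the function $f_0$ is smooth, and $f_1$ is smooth off the lifts of the geodesics issued from $O$.

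Any two regular developments of the same data are related, near $O$, by an isometry which fixes $C_O$ pointwise and matches the distribution functions.
\end{theorem}

Since $d_{k_0}\to0$ as $t_*\to0$, \emph{every} data set has a development near $O$. For data which are flat and empty for $r\le r_0$, the case considered in \cite{CBC}, one can take $t_*>r_0$.

\section{Cauchy problem on a characteristic cone.}\label{evol}

\subsection{Norms and admissible metrics.}

By scaling we take $t_*=1$. We use the variables $s=\log t\le0$ and $z=\vec y/t$, so that $\rho=1-|z|^2$, and we put $\omega=z/|z|$ and $D_\alpha=t\pa_\alpha$. The scaling field is $\pa_s$. The boosts are $z_i\pa_s+\Omega_i$, where $\Omega_i=\pa_{z_i}-z_i\,z\cdot\pa_z$. For any vector $c$,
\begin{equation}\label{span}
c\cdot\pa_z=\sum_i\Big(c_i+z_i\frac{c\cdot z}{\rho}\Big)\Omega_i .
\end{equation}
So the $Z$ span the smooth vector fields in $(s,z)$ tangent to $\rho=0$. The functions $Z\rho/\rho$ are smooth, and $[Z,D]$ is a smooth combination of the $D$.

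Let $|\phi|_i$ and $\|\phi\|_i$ be the norms of $Z^{\le i}\phi$ in $L^\infty(dz)$ and $L^2(dz)$ at fixed $t$. The Sobolev inequality gives $|\phi|_i\lesssim\|\phi\|_{i+n}+\|D\phi\|_{i+n}$. The last term is not needed for functions supported in a fixed smaller ball. If the $Z^{\le i}\phi$ vanish on the cone, Hardy's inequality gives
\begin{equation}\label{hardy}
\|\phi/\rho\|_i\lesssim\|D\phi\|_i,\qquad |\phi/\rho|_i\lesssim|D\phi|_i .
\end{equation}

In this section $\hat g=\eta+\hat h$ is any metric with trace $\bar g$ such that $\hat h$ is smooth in $(s,z)$ for $|z|\le2$ and, for every $k$,
\begin{equation}\label{bg}
|\pa_{s,z}^I\hat h|\le C\,d_k\,t^\delta,\qquad |I|\le k+2,
\end{equation}
with $C$ depending on $k$ and on an upper bound for $d_k$. It will be chosen in Section~\ref{constr}. We look for $g=\hat g+\psi$, and set
\[
N_k[\psi](t)=\sup_{t'\le t}\,t'^{-\delta}\big(\|D\psi\|_k+|D\psi|_{k-n-2}\big)(t'),\qquad
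[\psi]=\sup_{t\le1}t^{-\delta}\|D\psi\|_0 .
\]
We call $g$ \emph{admissible} if $\psi$ vanishes on $C_O$, $D\psi=\cO(t^\delta)$, and $d_{k_0}+N_{k_0}[\psi](1)\le\varepsilon_1$. The small constant $\varepsilon_1$ depends only on $n$ and the momentum supports.

For an admissible metric and an integer $k\ge k_0$ we write
\begin{gather*}
l=k-n-2,\qquad j=\lfloor k/2\rfloor+2,\qquad d=d_k,\\
L=d+N_{k-1}[\psi](1),\qquad N=d+N_k[\psi](t).
\end{gather*}
The constants in $\lesssim$ may depend on $k$, $n$, the momentum supports and an upper bound for $L$. Since $j\le l-1$, we have $|D\psi|_j\lesssim Lt^\delta$. Hence, in a product of total order at most $k+1$, all factors but one can be estimated pointwise through $L$. We use this without further comment.

\subsection{The Vlasov equation with data on $C_O$, given $g$.}

Let $g=\eta+h$ be admissible, and fix $m\in\{0,1\}$. With $s$ as parameter, the geodesic flow is generated by
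\[
X=\pa_s+(u-z+a)\cdot\pa_z+G\cdot\pa_u+G^0E\pa_E .
\]
Here $a$ is a smooth function of $(h,u)$ which vanishes for $h=0$, while $G$ and $G^0$ are linear in $Dh$ with coefficients smooth in $(h,u)$. If $m=0$, then $|u|=1$. If $m=1$, then $E$ is a function of $u$ and the last term is omitted. Since $\int(|G|+|G^0|)\,ds\lesssim\varepsilon_1$, the trajectories carrying matter stay in a fixed compact subset of $\cP_m$, and we only consider a neighbourhood of it.

\begin{lemma}\label{struct}
Over $C_O$ we have $z\cdot a=0$ for every $u$. If $m=0$, the values of $a$ and $G$ at $u=\omega$ satisfy $|a/\rho|_{j-1}+|G/\rho|_{j-1}\lesssim Lt^\delta$ for $|z|\ge1/2$.
\end{lemma}

\begin{proof}
By \eqref{gbar}, on $C_O$ the vector $a=(e-1)u$ is tangent to the spheres and vanishes for $u=\omega$. With \eqref{hardy} this gives the claims about $a$.

Let $e_\ell=e_0+\omega^ie_i$ and $e_\perp=c^ie_i$ with $c\perp\omega$, the coefficients being frozen when differentiating. At $u=\omega$ the components of $G$ are smooth multiples of
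\[
t\,g(\nabla_{e_\ell}e_\ell,e_\perp)=t\,g([e_\perp,e_\ell],e_\ell).
\]
This involves derivatives of $h$ only along $e_\ell$ and $e_\perp$, which on $C_O$ are tangent to $C_O$. By \eqref{span} and \eqref{hardy} it follows that $G=G_1+\rho G_2$, where $|G_2|_{j-1}\lesssim Lt^\delta$ and $G_1$ is linear in $Zh$ with coefficients smooth in $(z,h)$. The trace of $G_1$ is the same for $g$ as for the smooth metric $\hat g$. It vanishes, because the generators are geodesics of $\hat g$ along which $u=\omega$ is constant. Applying \eqref{hardy} to $G_1$ ends the proof.
\end{proof}

We next straighten the geodesics issued from $O$. For $m=0$ they are the generators, and we put $w=0$. For $m=1$, choose $c_1<c_2<c_3<1$ such that the velocities under consideration lie well inside $|u|\le c_1$. Let $\Xi(z)$ be a cut-off equal to $1$ for $|z|\le c_2$ and to $0$ for $|z|\ge c_3$, and consider
\begin{equation}\label{burgers}
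\pa_sw+w+(w+\Xi a_*)\cdot\pa_zw=\Xi\,(G-a)_* ,
\end{equation}
where $*$ denotes evaluation at $u=z+w$. Where $\Xi=1$, this equation says that the graph $u=z+w(s,z)$ is invariant under $X$.

\begin{lemma}\label{wlem}
Equation \eqref{burgers} has a smooth solution, supported in $|z|\le c_3$, with $|w|_j\lesssim Lt^\delta$ and $\|w\|_k+|w|_{l+1}\lesssim t^\delta N$ for every $k\ge k_0$.
\end{lemma}

\begin{proof}
Replace $\Xi$ by $\Xi(z)\Xi_1(s-s_1)$, where $\Xi_1=0$ on $(-\infty,0]$ and $\Xi_1=1$ on $[1,\infty)$, and solve with $w=0$ for $s\le s_1$. The principal part is scalar, and the solution vanishes for $|z|\ge c_3$. On its support the $Z$ are equivalent to $\pa_s,\pa_z$. The $L^2$ estimate for the differentiated equation is
\[
\|w\|_i\lesssim\int_{-\infty}^s\Big\{t^\delta(d_i+N_i[\psi])+\big(t^\delta+|w|_{\lfloor i/2\rfloor+1}\big)\|w\|_i\Big\}ds' .
\]
For $i=k_0-1,k_0$, the Sobolev inequality, the smallness of $\varepsilon_1$ and a continuity argument give existence up to $s=0$, with $\|w\|_i\lesssim t^\delta(d_i+N_i[\psi])$. For larger $i$ this bound follows by induction from Gronwall's lemma. All bounds are independent of $s_1$, so a subsequence converges as $s_1\to-\infty$. The pointwise bounds follow from those for $i=k-1$ and $i=k$.
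\end{proof}

From now on we use the velocity variable $v=u-w$, with $|v|\le c_1$ if $m=1$, and we put
\[
\sigma=|v-z|,\qquad \Lambda=\{\sigma=0\},\qquad X_0=\pa_s+(v-z)\cdot\pa_z .
\]
For $m=1$ the set $\Lambda$ consists of geodesics issued from $O$. For $m=0$ it lies over $C_O$ and consists of the momenta tangent to the generators. The measure $dv$ includes a factor $dE/E$ when $m=0$. As $v$ ranges over a manifold of dimension at least two,
\begin{equation}\label{integ}
\sup_z\int\sigma^{-1}dv<\infty .
\end{equation}

Off $\Lambda$ there are unique $\mu\in(0,1]$ and $\theta\in S^{n-1}\setminus\{v\}$ such that $z=(1-\mu)v+\mu\theta$. In Minkowski spacetime the particle would have crossed the cone at time $\mu t$, in the direction $\theta$. In the coordinates $(s,\mu,\theta,v,E)$ the cone is $\{\mu=1\}$ and, with $\sigma_0=|\theta-v|$,
\begin{equation}\label{coords}
X_0=\pa_s-\mu\pa_\mu,\qquad \sigma=\mu\sigma_0,\qquad \rho=(1-\mu)(1-|v|^2+\mu\sigma_0^2).
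\end{equation}
Let $\cW$ be the family consisting of
\[
\pa_s,\qquad (1-\mu)X_0,\qquad \text{the simultaneous rotations of $\theta$ and $v$},\qquad \sigma_0\pa_{v_i},
\]
in these coordinates. If $m=0$, we project $\pa_{v_i}$ on the sphere and add $E\pa_E$. Let $\cA$ be the algebra of functions all of whose derivatives $W^I$, $W\in\cW$, are bounded. It contains the smooth functions of $(\mu,\theta,v)$, as well as $\sigma_0$, $(v-z)/\sigma$ and $W\log\sigma$. For $m=0$ it also contains $\rho/\sigma=(1-\mu)\sigma_0$. The commutators $[W,W']$ are $\cA$-combinations of $\cW$. Moreover $[X_0,W]=0$, except that $[X_0,(1-\mu)X_0]=\mu X_0$. The absence of any other flat commutator is what makes the estimates below uniform at the vertex.

\begin{lemma}\label{frame}
Every vector field $V$ off $\Lambda$ can be written, for $\mu<1$, as $\sum b_WW$, where the $b_W$ are fixed $\cA$-linear combinations of
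\begin{equation}\label{six}
Vs,\quad Vz,\quad Vv,\quad V\log E,\quad V(v-z)/\sigma,\quad V\rho/\rho .
\end{equation}
For $V\in\cW$ these quantities belong to $\cA$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{coords} and $v-z=\mu(v-\theta)$. The latter identity also gives
\begin{equation}\label{vtheta}
\frac{V(v-\theta)}{\sigma_0}=\frac{V(v-z)}{\sigma}-\frac{v-z}{\sigma}\,\frac{V\mu}{\mu}.
\end{equation}
We show that $V\mu/(\mu(1-\mu))$ is a combination of \eqref{six}. For $m=0$ we have $\mu/(1-\mu)=\sigma^2/\rho$, so it equals $2V\log\sigma-V\log\rho$. For $m=1$, both $\sigma_0$ and $1-\theta\cdot v$ are bounded below, and $\theta\cdot V\theta=0$ gives
\[
(1-\theta\cdot v)\,V\mu/\mu=\theta\cdot Vv-\sigma_0\,\theta\cdot V(v-z)/\sigma .
\]
So $V\mu/\mu$ is a combination, and by \eqref{vtheta} so is $V\theta$. The logarithmic derivative of the formula for $\rho$ then shows the same for $V\mu/(1-\mu)$.

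Thus the $s$, $\mu$ and $E$ components of $V$ have the required form. Subtract from $V$ the combination of rotations with matrix $V\theta\wedge\theta$, which acts on $\theta$ as $V$ does. By \eqref{vtheta}, what remains acts on $v$ by $\sigma_0$ times a combination of \eqref{six}.
\end{proof}

By \eqref{span} and the last claim of the lemma, $W^I\phi$ is an $\cA$-combination of $Z^{\le|I|}\phi$ when $\phi$ depends only on $y$. We introduce the pointwise quantities
\[
\fn_i=d\,t^\delta+|Z^{\le i}D\psi|+|Z^{\le i}(\psi/\rho)|+|Z^{\le i}w| .
\]
They satisfy $\fn_j\lesssim Lt^\delta$ and $\|\fn_k\|_0+|\fn_l|_0\lesssim t^\delta N$.

Write $X=X_0+V$ and $V=\sum b_WW$. Then $Vs=0$, $V\log E=G^0$ when $m=0$, and
\[
Vz=w+a,\qquad Vv=G-Xw,\qquad V\rho=-2z\cdot(w+a).
\]
We claim that
\begin{align}
|W^Jb|&\lesssim Lt^\delta &&\text{for }|J|<j,\label{fine}\\
\sigma|W^Jb|&\lesssim\fn_{|J|}+|Z^{\le|J|+1}w| &&\text{for }|J|\le k.\label{crude}
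\end{align}
By Lemma~\ref{struct}, $z\cdot a/\rho$ is the sum of a smooth function determined by $\hat h$ and a smooth multiple of $\psi/\rho$. This gives \eqref{crude}, and gives \eqref{fine} for all the quantities \eqref{six} except $V(v-z)/\sigma$. If $m=0$, then $V(v-z)=G-a$. For $|z|\ge1/2$ this differs from its value at $u=\omega$ by a multiple of $v-\omega$, and $(v-\omega)/\sigma$ and $\rho/\sigma$ have bounded $\cW$-derivatives there. So Lemma~\ref{struct} applies. For $|z|\le1/2$, $\sigma$ is bounded below. If $m=1$, equation \eqref{burgers} gives
\[
V(v-z)=(G-a)-\Xi(G-a)_*-(v-z+a-\Xi a_*)\cdot\pa_zw .
\]
For $|z|\le c_2$ this is smooth in $v$ and vanishes at $v=z$, and for $|z|\ge c_2$ we have $\sigma\ge c_2-c_1$. The claim is proved.

\begin{proposition}\label{vlasov}
For admissible $g$, the data determine $f_m$ off $\Lambda$, and $f_m$ is smooth there for $t>r$. The tensor $T$ is smooth and divergence-free for $t>r$, and
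\begin{align}
\|T\|_k+|T|_l&\lesssim d\,(1+t^\delta N),\label{Tbound}\\
|T-\bar T(t,\omega)|&\lesssim\rho^{1/2}\qquad(|z|\ge1/2),\label{Ttrace}
\end{align}
where $\bar T$ is computed from the data. For two admissible metrics,
\begin{equation}\label{Tdiff}
\|T-T'\|_0\lesssim d_{k_0}\,t^\delta\,[\psi-\psi'] .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $m$.

\emph{Trajectories.} By \eqref{coords} and \eqref{fine} with $k=k_0$,
\begin{equation}\label{traj}
X\log(t\mu)=O(\varepsilon_1t^\delta),\qquad X\log(t\sigma)=O(\varepsilon_1t^\delta).
\end{equation}
So $\mu$ and $\sigma$ decrease along trajectories. A backward trajectory starting off $\Lambda$ stays away from $\Lambda$ and reaches $\mu=1$ transversally, at a positive time. This defines $f$. Near the crossing point take $\mu$ as the independent variable. The resulting ordinary differential equation has a right-hand side which is bounded together with all its derivatives with respect to the unknowns and to $(1-\mu)\pa_\mu$. Hence $f$ is smooth for $\mu<1$, and $W^If$ tends to $W^I\bar f=O(d)$ as $\mu\to1$, for $|I|\le k$.

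\emph{Commutation.} For $|I|\ge1$,
\begin{equation}\label{comm}
XW^If=-\sum_W(W^Ib_W)\,Wf+\sum c\,(W^Jb)(W^Kf),
\end{equation}
where $c\in\cA$, $|J|<|I|$, $1\le|K|\le|I|$ and $|J|+|K|\le|I|+1$. This follows by induction from
\[
[X,W]=c_W\Big(X-\sum b_{W'}W'\Big)-\sum(Wb_{W'})W'+\sum b_{W'}[W',W],
\]
where $c_W$ is $0$ or $\mu$. For $|I|<j$, \eqref{fine} and Gronwall's lemma along trajectories give $|W^If|\lesssim d$. As $k$ is arbitrary, $f\in\cA$.

For $|I|\le k$, each product in \eqref{comm} has $|J|<j$ or $|K|<j$. If $|I|\le l$ we obtain
\[
|XW^If|\lesssim Lt^\delta|W^{\le l}f|+d\,\sigma^{-1}t^\delta N .
\]
Since $\sigma$ decreases along trajectories, it follows that
\begin{equation}\label{supf}
\sigma|W^{\le l}f|\lesssim d\,(1+t^\delta N).
\end{equation}

\emph{Top order.} For $|I|=k$ and $m=1$, the first sum in \eqref{comm} contains $k+1$ derivatives of $w$. They come only from the part $-(Xw)\cdot\pa_v$ of $V$, where $\pa_v$ is now taken at fixed $z$. By Lemma~\ref{frame}, $\sigma\pa_v$ is an $\cA$-combination of $\cW$. Therefore
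\[
-\sum(W^Ib_W)Wf=(W^IXw)\cdot\pa_vf+O(d\,\sigma^{-1}\fn_k).
\]
On the support of $w$ we have $1-\mu\gtrsim\rho\gtrsim1$, so $X$ has bounded coefficients with respect to $\cW$ there. This has two consequences. First, $|\pa_vf|+|X\pa_vf|\lesssim d/\sigma$, by \eqref{traj} and \eqref{comm} with $|I|=1$. Second, $W^IXw-XW^Iw=O(\fn_k)$. Indeed, if $W^Iw=\sum c_JZ^Jw$, the $Xc_J$ are bounded, and in both expressions the terms of order $k+1$ are $\sum_{|J|=k}c_J\,XZ^Jw$.

Set $U_I=W^If-(W^Iw)\cdot\pa_vf$ for $|I|=k$, and $U_I=W^If$ for $|I|<k$. For both values of $m$, the collection $U=(U_I)$ is $O(d)$ on the cone and satisfies
\[
|XU|\lesssim Lt^\delta|U|+d\,\sigma^{-1}\fn_k .
\]
Consider the measure $\nu=\sigma\,dz\,dv$ on the slices $s=$ const. The divergence of $X$ with respect to $dz\,du=dz\,dv$ is $-n+O(\varepsilon_1)$, and $X\sigma\le0$. So the forward flow does not increase $\nu$. By \eqref{integ}, $\|\sigma^{-1}\fn_k\|_{L^2(\nu)}\lesssim t^\delta N$. Integration along trajectories, Minkowski's inequality and Gronwall's lemma now give
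\begin{equation}\label{L2f}
\|W^{\le k}f\|_{L^2(\nu)}\lesssim d\,(1+t^\delta N).
\end{equation}

\emph{Moments.} The components of $T$ have the form $\int fF\,dv$, with $F$ smooth in $(h,v+w,E)$. A field $Z$ acts on $z$ as a polynomial vector field $c(z)$ tangent to the unit sphere. Its lift $\tilde Z=Z+c(v)\cdot\pa_v$ is an $\cA$-combination of $\cW$, by Lemma~\ref{frame}. The flow of $\tilde Z$ preserves $\Lambda$ and maps fibres to fibres. A change of variables and dominated convergence give
\[
Z\int fF\,dv=\int\big(\tilde Z+\mathrm{div}\,c(v)\big)(fF)\,dv .
\]
Iterating, we get the $L^\infty$ part of \eqref{Tbound} from \eqref{supf} and \eqref{integ}. The $L^2$ part follows from \eqref{L2f}, \eqref{integ} and the Cauchy--Schwarz inequality. So $T$ is smooth for $t>r$. There $X$ is smooth, and $f$ is bounded and invariant under its flow off a null set. Hence $f$ solves the Vlasov equation in the sense of distributions, and $\nabla_\alpha T^{\alpha\beta}=0$.

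Since $\mu\pa_\mu f=\pa_sf+Vf$ is bounded and $|\theta-\omega|\lesssim1-\mu$, we have $|f-\bar f(t,\omega,v,E)|\lesssim1-\mu$. By \eqref{coords}, $1-\mu\lesssim\rho$ if $m=1$, while $1-\mu=\rho/(\rho+\sigma^2)\le\rho^{1/2}/\sigma$ if $m=0$. With \eqref{integ} this proves \eqref{Ttrace}.

\emph{Differences.} In the variables $(s,z,u,E)$, the function $f-f'$ vanishes on the cone and $X(f-f')=(X'-X)f'$. Lemma~\ref{frame}, applied to $X'-X$ in the coordinates belonging to $g'$, gives
\[
|X(f-f')|\lesssim\frac{d_{k_0}}{\sigma'}\Big(|D(\psi-\psi')|+\frac{|\psi-\psi'|}{\rho}\Big).
\]
For $m=0$ we have $\sigma'=\sigma$, and we estimate in $L^2(\nu)$ as above. For $m=1$ we estimate in $L^2(dz\,du)$, using that $\int\sigma'^{-2}du$ is bounded for $n\ge3$. The trajectories of $X$ which meet $\Lambda'$ fill a set of dimension at most $n+2<2n+1$ and can be ignored. With \eqref{hardy} we obtain \eqref{Tdiff}.
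\end{proof}

\subsection{The wave equation with data on $C_O$, given $g$ and the source.}

Let $g$ be admissible and $P=P_g=t^2g^{\alpha\beta}\pa_\alpha\pa_\beta$. Near the cone use the coordinates $(s,\rho,\omega)$, in which $D_\alpha$ equals $(D_\alpha\rho)\pa_\rho$ plus a combination of the $Z$. The coefficient $(g^{\alpha\beta}-\eta^{\alpha\beta})D_\alpha\rho D_\beta\rho$ of $\pa_\rho^2$ in $P-P_\eta$ vanishes on $C_O$. Therefore
\[
P=P_\eta+\fb\cdot Z^{\le1}D,\qquad |Z^J\fb|\lesssim\fn_{|J|}.
\]
In this subsection $c$ stands for smooth functions of $z$. Since $[Z,P_\eta]=cP_\eta$, induction gives
\begin{equation}\label{wcomm}
PZ^I\phi=\sum_{|J|\le|I|}c\,Z^JP\phi+\sum c\,(Z^J\fb)\,Z^KD\phi ,
\end{equation}
with $|J|,|K|\le|I|$ and $|J|+|K|\le|I|+1$ in the last sum.

From $P_\eta=-(\pa_s-z\cdot\pa_z)^2+(\pa_s-z\cdot\pa_z)+\Delta_z$ we find, for $\rho\le1/2$,
\begin{equation}\label{transp}
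P=-4\Big(\cT+\frac{n-3}{2}\Big)\pa_\rho+c\,\fb\,\pa_\rho+(c+c\,\fb)Z^{\le2},\qquad \cT=\pa_s-\rho\pa_\rho+c\,\fb\,Z .
\end{equation}
In particular $P$ is a combination of $Z^{\le1}D$ with bounded coefficients. Along the integral curves of $\cT$ the product $t\rho$ is constant up to a bounded factor. Followed backwards, such a curve reaches $\rho=1/2$ after an $s$-interval of length $|\log\rho|+O(1)$. As $n\ge3$, Gronwall's lemma shows that
\begin{equation}\label{ray}
\Big|\Big(\cT+\frac{n-3}{2}\Big)\Phi\Big|\lesssim t^\delta|\Phi|+F\quad\Longrightarrow\quad
|\Phi|\lesssim|\Phi|_{\rho=1/2}+\int F\,ds,
\end{equation}
where the right-hand side is evaluated on this curve.

\begin{lemma}\label{energy}
Let $\phi$ be smooth for $t>r$, with $\|D\phi\|_1$ bounded, and let $\phi$ and $Z\phi$ tend to zero at the cone. Then $\|D\phi\|_0(t)\lesssim\int_0^t\|P\phi\|_0\,dt'/t'$.
\end{lemma}

\begin{proof}
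If $\phi$ vanishes near the cone, the usual energy inequality and $\int|\pa g|\,dt\lesssim\varepsilon_1$ give
\[
t^{n/2-1}\|D\phi\|_0(t)\lesssim t_1^{n/2-1}\|D\phi\|_0(t_1)+\int_{t_1}^tt'^{\,n/2-1}\|P\phi\|_0\,\frac{dt'}{t'} .
\]
In general, apply this to $\Xi_1(\rho/\epsilon-1)\phi$. The commutator of $P$ with the cut-off is supported in $\rho\le2\epsilon$ and bounded by $C(|D\phi|+|Z^{\le1}\phi|/\rho)$. By \eqref{hardy} it tends to zero in $L^2$. Finally let $t_1\to0$.
\end{proof}

\begin{proposition}\label{wave}
If $F=\cO(t^\delta)$, the equation $P\phi=F$ has a unique solution which vanishes on $C_O$ and satisfies $D\phi=\cO(t^\delta)$. Moreover
\begin{multline}\label{lin}
N_k[\phi](t)\lesssim\sup_{t'\le t}\,t'^{-\delta}\int_0^{t'}(\|F\|_k+|F|_l)\frac{dt''}{t''}\\
+\int_0^t\big(L\,N_k[\phi]+N\,N_{k-1}[\phi]\big)\,t'^{\,\delta-1}dt' .
\end{multline}
\end{proposition}

\begin{proof}
Let $\phi$ be such a solution. In each product in \eqref{wcomm} we have $|J|\le j$ or $|K|\le j$. So these products are bounded by $Ct^{2\delta}(LN_k[\phi]+NN_{k-1}[\phi])$, in $L^2$ for $|I|\le k$ and in $L^\infty$ for $|I|\le l$. Lemma~\ref{energy} gives uniqueness, and gives \eqref{lin} for the part $\|D\phi\|_k$ of the norm. This part controls $|\phi|_{l+2}$, and hence $Z^{\le l}D\phi$ for $\rho\ge1/2$. For $\rho\le1/2$, apply \eqref{transp} and \eqref{ray} to $\Phi=\pa_\rho Z^{\le l}\phi$. This completes \eqref{lin}.

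For existence, multiply $F$ by $\Xi_1(\rho/\epsilon-1)\Xi_1(t/\epsilon-1)$, which changes its norms by bounded factors. Along a future causal curve with frame velocity $u$, Lemma~\ref{struct} gives
\[
d\rho/ds=|u-z|^2+1-|u|^2-\rho-2z\cdot a\ge-C\rho .
\]
So the causal future in $Y$ of the support of the truncated source is a compact set on which $t>r$. Near this set $g$ is smooth, and the standard linear theory gives a smooth retarded solution $\phi_\epsilon$ supported in it. By \eqref{lin} and Gronwall's lemma, each $N_k[\phi_\epsilon]$ is bounded independently of $\epsilon$. A subsequence converges to the required solution.
\end{proof}

\subsection{Solution of the reduced system.}\label{reduced}

Given an admissible $g=\hat g+\psi$, let $\Theta$ be obtained from Proposition~\ref{vlasov}. Let $\psi^+$ be the solution, given by Proposition~\ref{wave}, of
\[
P_g\psi^+_{\alpha\beta}=F_{\alpha\beta}:=-P_g\hat h_{\alpha\beta}+t^2\big(g_{\alpha\lambda}\pa_\beta\hat\Gamma^\lambda+g_{\beta\lambda}\pa_\alpha\hat\Gamma^\lambda+2Q_{\alpha\beta}-2\Theta_{\alpha\beta}\big).
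\]
The fixed points of $\psi\mapsto\psi^+$ are the admissible solutions of the reduced system. By \eqref{bg}, \eqref{Tbound} and $\delta\le2$ we have $\|F\|_k+|F|_l\lesssim d\,t^\delta+Lt^{2\delta}N$. Hence
\begin{equation}\label{iter}
N_k[\psi^+](t)\le Cd+C\int_0^t\Big\{L\big(N+N_k[\psi^+]\big)+N\,N_{k-1}[\psi^+]\Big\}t'^{\,\delta-1}dt' .
\end{equation}

Take first $k=k_0$, with the constant $C$ valid for $L\le1$, and put $M=4C$. Suppose that $d_{k_0}\le\varepsilon$ and $N_{k_0}[\psi]\le M\varepsilon$, where $(1+M)\varepsilon\le\varepsilon_1$. Then at $t=1$
\[
N_{k_0}[\psi^+]\le C\varepsilon+C(1+M)^2\varepsilon^2+2C(1+M)\varepsilon\,N_{k_0}[\psi^+] .
\]
For small $\varepsilon$ this gives $N_{k_0}[\psi^+]\le M\varepsilon$. So all the iterates $\psi_0=0$, $\psi_{i+1}=\psi_i^+$ are admissible.

Suppose now that $N_{k-1}[\psi_i]$ is bounded uniformly in $i$. Then \eqref{iter} is a linear Gronwall inequality for $\max_{i\le i_0}N_k[\psi_i]$, with constants independent of $i_0$. By induction every $N_k[\psi_i]$ is bounded uniformly in $i$, on the whole of $Y$.

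For two metrics obeying the bound $M\varepsilon$,
\[
P_g(\psi^+-\psi'^+)=(P_{g'}-P_g)\psi'^++F-F' .
\]
Since $\rho|DD\psi'^+|\lesssim|Z^{\le1}D\psi'^+|$, the first term is $O(M\varepsilon t^\delta|\psi-\psi'|/\rho)$. By \eqref{hardy} and \eqref{Tdiff}, the right-hand side has $L^2$ norm $O((1+M)\varepsilon t^{2\delta}[\psi-\psi'])$. Lemma~\ref{energy} gives $[\psi^+-\psi'^+]\le\frac12[\psi-\psi']$ for small $\varepsilon$. The iterates therefore converge, and the limit inherits their bounds. It is the only fixed point with $N_{k_0}\le M\varepsilon$.

\subsection{Behaviour of the solution at the cone.}

We verify condition (ii) of Definition~\ref{dev} for the fixed point. Since $T=\cO(1)$, interpolation in the variable $\log\rho$ with \eqref{Ttrace} gives $\rho\pa_\rho T=O(\rho^{1/4})$.

Write the equation $P\psi=F$ in the form \eqref{transp}, apply $\rho\pa_\rho$, and put $\Psi=\rho\pa_\rho^2\psi$. The only coefficient which is not a smooth function of $(z,h)$ is the one obtained by dividing the coefficient of $\pa_\rho^2$ by $\rho$. It multiplies $\Psi$, so its derivative contributes $O(t^\delta)\Psi$. The derivatives $\rho\pa_\rho$ of $h$, of $D\hat h$, of $t^2\pa\pa\hat h$, of $t^2\pa\hat\Gamma$ and of $Z^{\le2}\psi$ are $O(\rho t^\delta)$. Therefore
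\[
\Big|\Big(\cT+\frac{n-3}{2}\Big)\Psi\Big|\lesssim t^\delta|\Psi|+\rho^{1/4}t^\delta .
\]
On the curve in \eqref{ray} we have $\rho'\simeq\rho t/t'$, so $\Psi=O(\rho^{1/4}t^\delta)$. Interpolation with $\Psi=\cO(t^\delta)$, on unit boxes in $(s,\log\rho,\omega)$, gives $\Psi=\cO(\rho^{1/5}t^\delta)$. Integrating in $\rho$, we obtain a smooth tensor $\psi^{(1)}(s,\omega)$ such that, near the cone,
\begin{equation}\label{exp}
D(g-g_1)=\cO(\rho^{1/5}t^\delta),\qquad g_1:=\hat g+\rho\,\psi^{(1)} .
\end{equation}
As $P$ is a bounded combination of $Z^{\le1}D$, the difference $R^{(h)}(g)-R^{(h)}(g_1)$ tends to zero at the cone. By \eqref{Ttrace}, the \emph{smooth} metric $g_1$ satisfies
\begin{equation}\label{redcone}
R^{(h)}(g_1)=\bar\Theta\qquad\text{on }C_O\setminus\{O\}.
\end{equation}

\section{The constraints and the choice of $\hat g$.}\label{constr}

Let $\chi_{AB}=\frac12\pa_1\tilde g_{AB}$ and $\tau=\tilde g^{AB}\chi_{AB}$. Let $\tilde\nabla$ and $\tilde R$ be the connection and the scalar curvature of $\tilde g$. Consider a metric with trace $\bar g$ which is smooth up to $C_O\setminus\{O\}$. In the coordinates $x^0=r-t$, $x^1=r$, $x^A$, put
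\[
\kappa=\bar\Gamma^1_{11},\qquad \xi_A=-2\bar\Gamma^1_{1A},\qquad \zeta=2\tilde g^{AB}\bar\Gamma^1_{AB}+\tau .
\]
The following identities are in \cite{CCM} and, in the form used here, in \cite[Section~3.1]{ChP}:
\begin{align}
\bar R_{11}&=-\pa_1\tau+\kappa\tau-\chi_A{}^B\chi_B{}^A,\label{c1}\\
\bar R_{1A}&=-\tfrac12(\pa_1+\tau)\xi_A+\tilde\nabla_B\chi_A{}^B-\pa_A\tau-\pa_A\kappa,\label{c2}\\
\tilde g^{AB}\bar R_{AB}&=(\pa_1+\kappa+\tau)\zeta+\tilde\nabla^A\xi_A-\tfrac12\xi^A\xi_A+\tilde R .\label{c3}
\end{align}
The \emph{constraints} are these equations with $\bar R$ replaced by $\bar\Theta$, which is known from the data.

They are solved in turn. We have $\chi_A{}^B=r^{-1}\delta_A^B+\cO(r^{\delta-1})$, and $\tau>0$ for small $\varepsilon$. The first constraint gives $\kappa=\cO(r^{\delta-1})$ algebraically. The second is linear, with source $\cO(r^{\delta-1})$ and integrating factor $\sqrt{\det\tilde g}\simeq r^{n-1}$. It has a unique solution $\xi_A=\cO(r^\delta)$. The third is a linear equation for $\zeta+(n-1)/r$ with source $\cO(r^{\delta-2})$, and has a unique solution $\cO(r^{\delta-1})$. These three steps use at most four derivatives of the data, and the bounds are proportional to the $d_k$.

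\begin{lemma}\label{jump}
Let $g$ and $\hat g$ be smooth up to $C_O\setminus\{O\}$, with trace $\bar g$, and let $g-\hat g=(t-r)\cK+O((t-r)^2)$. Then on the cone, with $H_1=g(H,\ell)$ and $H_A=g(H,\pa_A)$,
\begin{gather*}
\kappa-\hat\kappa=\tfrac12\cK_{11}=-\tfrac12H_1,\qquad \xi_A-\hat\xi_A=-\cK_{1A}=H_A,\\
\zeta-\hat\zeta=\tilde g^{AB}\cK_{AB}=-g(H,\ul).
\end{gather*}
\end{lemma}

\begin{proof}
The gradient of $t-r$ on the cone is $-\ell$. So the connections differ there by $\frac12(\ell^\lambda\cK_{\alpha\beta}-\ell_\alpha\cK^\lambda_\beta-\ell_\beta\cK^\lambda_\alpha)$. On vectors tangent to the cone this is $\frac12\cK(\cdot,\cdot)\ell$, which gives the first equality in each formula. Its trace is $H^\lambda=\frac12\ell^\lambda\mathrm{tr}\,\cK-\cK^\lambda_\alpha\ell^\alpha$. The second equalities follow from $g(\ell,\ul)=-2$ and $\mathrm{tr}\,\cK=-\cK(\ell,\ul)+\tilde g^{AB}\cK_{AB}$.
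\end{proof}

We now set
\[
\hat h=\Xi_2(z)\{\bar h(t,\omega)+(t-r)\cK(t,\omega)\},
\]
where $\Xi_2=1$ near $|z|=1$ and $\Xi_2=0$ near $z=0$. We take $\cK$ with $\cK(\ul,\cdot)=0$ and with angular part proportional to $\tilde g$. By Lemma~\ref{jump} there is exactly one such $\cK$ for which $\hat\kappa,\hat\xi,\hat\zeta$ are the solutions just found. For $\cK=0$ these three quantities also differ from their Minkowskian values by $\cO(r^{\delta-1})$, $\cO(r^\delta)$ and $\cO(r^{\delta-1})$. Hence the $y$-components of $\cK$ are $\cO(t^{\delta-1})$, and \eqref{bg} holds. Thus $\hat g$ satisfies the constraints and can be used in Section~\ref{evol}.

\section{Solution of the original system.}

\subsection{Existence.}

Let $g$ be the solution of the reduced system. By \eqref{exp} its wave-gauge vector has the same trace as that of $g_1$, and this trace is bounded. We first show that it vanishes. By \eqref{ricci} and \eqref{redcone}, for vectors $U,U'$ tangent to the cone,
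\begin{equation}\label{Hcone}
\big(R(g_1)-\bar\Theta\big)(U,U')=\tfrac12\big\{\bar g(U,\pa_{U'}H)+\bar g(U',\pa_UH)\big\},
\end{equation}
where $\pa_U$ differentiates the $y$-components. We compute the left-hand side by subtracting \eqref{c1}--\eqref{c3} for $\hat g$ from the same identities for $g_1$, and using Lemma~\ref{jump}. On the right we use $\bar g(\ell,\cdot)=\eta(\ell,\cdot)$, $\pa_1\ell=0$ and $\pa_A\ell=r^{-1}\pa_A$.

The $11$ component gives $\pa_1H_1+\frac12\tau H_1=0$. Its non-zero solutions behave as $r^{-(n-1)/2}$, so $H_1=0$ and $H=\varphi\ell+H^A\pa_A$. The $1A$ component then reads
\[
(\pa_1+\tau)H_A+\tilde g_{AB}\pa_1H^B+r^{-1}(\tilde g_{AB}-r^2\mathring g_{AB})H^B=0 .
\]
Contraction with $H^A$ gives $(\pa_1+\tau)(H^AH_A)=O(r^{\delta-1})H^AH_A$, and boundedness forces $H^A=0$. The angular trace becomes
\[
2(\pa_1+\kappa+\tau)\varphi=(n-1)\varphi/r .
\]
Its non-zero solutions again behave as $r^{-(n-1)/2}$, so $\varphi=0$.

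By \eqref{exp}, $H$ and its $Z$-derivatives therefore tend to zero at the cone. For $t>r$, the Bianchi identities, $\nabla_\alpha T^{\alpha\beta}=0$ and \eqref{ricci} give
\[
PH=B\cdot DH,
\]
where $B=\cO(t^\delta)$ is linear in $Dg$. We know that $H=\cO(1)$. Apply \eqref{wcomm}, \eqref{transp} and \eqref{ray} to $\Phi=\pa_\rho Z^{\le1}H$. This gives $|Z^{\le1}DH|\lesssim1+|\log\rho|$, so $\|DH\|_1$ is bounded. Lemma~\ref{energy} now yields $\|DH\|_0\lesssim\int_0^tt'^{\,\delta-1}\|DH\|_0\,dt'$, whence $H=0$. By \eqref{ricci} the Einstein equations hold. Together with Proposition~\ref{vlasov} and \eqref{exp}, this proves the existence part of Theorem~\ref{main}.

\subsection{Geometric uniqueness.}

Let $g'$ be another regular development, with smooth part $g_1'$ and wave-gauge vector $H'=\Gamma'-\hat\Gamma$. After decreasing $t_*$ and rescaling, $g'$ is admissible, so Proposition~\ref{vlasov} applies to it. By condition (ii), $R^{(h)}(g')$ and the tangential derivatives of $H'$ have the same limits on the cone as the corresponding quantities for $g_1'$. By \eqref{ricci} and \eqref{Ttrace}, $g_1'$ satisfies the constraints. Their solution is unique, so Lemma~\ref{jump} gives $\bar H'=0$.

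Next, $R^{(h)}(g')$ and $\Theta'$ are $\cO(t^{\delta-2})$. By \eqref{ricci} so is $\pa_\alpha H'_\beta+\pa_\beta H'_\alpha$. Near the cone it follows that $D_\alpha\rho\,\pa_\rho H'_\beta+D_\beta\rho\,\pa_\rho H'_\alpha=\cO(t^{\delta-1})$. Since $D\rho\ne0$ there, $\pa_\rho H'=\cO(t^{\delta-1})$. Hence $H'=\cO(\rho t^{\delta-1})$.

The metric $g'$ has vanishing wave-gauge vector in new coordinates $y+\phi$ if
\[
P_{g'}\phi=t^2\big\{\Gamma'^{\alpha}\pa_\alpha\phi+H'+\hat\Gamma(y)-\hat\Gamma(y+\phi)\big\}.
\]
The right-hand side is the sum of $t^2H'=\cO(\rho t^{\delta+1})$, a term $\cO(t^\delta)D\phi$, and $t^\delta\phi$ times a function of $(s,z,\phi/t)$ with bounded derivatives. The proof of Proposition~\ref{wave} applies equally with the weight $t^{\delta+1}$ on the solution and the source. So the iteration of Section~\ref{reduced}, now with a fixed metric and no Vlasov field, gives near $O$ a solution which vanishes on the cone and has $D\phi=\cO(t^{\delta+1})$. By \eqref{hardy}, $\phi=\cO(\rho t^{\delta+1})$. Then \eqref{wcomm} and \eqref{transp} give, for $\Phi=\pa_\rho Z^{\le i}\phi$ and every $i$,
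\[
\Big|\Big(\cT+\frac{n-3}{2}\Big)\Phi\Big|\lesssim t^\delta|\Phi|+\rho t^{\delta+1}.
\]
By \eqref{ray}, $D\phi=\cO(\rho t^{\delta+1})$, and therefore $\pa\pa\phi=\cO(t^{\delta-1})$.

Near $O$ the map $y\mapsto y+\phi$ is thus a $C^1$ diffeomorphism between neighbourhoods in $Y_O$. It agrees with the identity to first order on the cone. It multiplies $t$ and $\rho$ by factors $1+\cO(t^\delta)$ and preserves the classes $\cO$. The transformed solution has the same data and solves the reduced system. On a smaller neighbourhood, after rescaling, it obeys the bound $M\varepsilon$. So it coincides there with the fixed point of Section~\ref{reduced}. Theorem~\ref{main} is proved.\hfill$\square$

\section{The smoothness problem.}

We finally show that ``regular'' cannot be replaced by ``smooth'' in Theorem~\ref{main}.

\begin{theorem}\label{sharp}
{\rm(a)} Let $\tilde g=r^2\mathring g$, $\bar f_0=0$ and $\bar f_1=r\,\varphi(E)$, where $\varphi\ge0$ is smooth with compact support and $\varphi(1)>0$. These data are traces of smooth fields. In their development, $f_1$ fails to be differentiable at points with $t>r$ arbitrarily close to $O$, and the scalar curvature is not differentiable at $O$.

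{\rm(b)} Let $n=3$ and $\bar f_1=0$. Then, locally uniformly for $t>0$,
\[
R(e_0,e_0)=\bar T^{00}(t,\omega)-\pi J(t,\omega)\,\rho\log\frac1\rho+O(\rho)\qquad(\rho\to0),
\]
where
\[
J(r,\omega)=r(\pa_1+4\kappa)\int_0^\infty\bar f_0\big(r,\omega,E(1,\omega)\big)E^3\,dE .
\]
Where $J\ne0$, the Ricci tensor is not Lipschitz up to the cone.
\end{theorem}

\begin{proof}
(a) The function $\bar f_1$ is the trace of $t\varphi(E)$. By \eqref{traj}, the trajectory through a point off $\Lambda$ crosses the cone at time $t\mu(1+O(t^\delta))$, with momentum $p+O(t^\delta)$. So for small $t$, at $z=0$ and near $\Lambda$, we have $f_1\simeq t\mu\simeq t|v|$. This has no differentiable extension to $v=0$.

The scalar curvature is $R=\frac2{n-1}\int f_1\,\omega_p$. Since $w\to0$ as $t\to0$,
\[
\lim_{t\to0}\frac{R(t,tz)}{t}=\frac2{n-1}\int\mu(z,u)\,\varphi(E)\,\omega_p ,
\]
where $\mu(z,u)$ is the function $\mu$ for $w=0$. The limit is invariant under rotations of $z$. If $R$ were differentiable at $O$, the limit would be affine in $z$, hence constant. But $\mu=1$ for $|z|=1$, whereas $\mu=|u|/(1+|u|)<1/2$ for $z=0$.

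(b) Here $R(e_0,e_0)=T^{00}=\int_{S^2}\int_0^\infty f_0E^3\,dE\,du$, and $u=v$. The directions with $\mu<1/2$ are those with $\sigma^2<\rho$. They have area $O(\rho)$, so we may assume $\mu\ge1/2$ and $\sigma_0\simeq\sigma$.

For $W\in\cW$, the function $\pa_\mu Wf_0$ is bounded by \eqref{comm}, so $Wf_0=W\bar f_0+O(1-\mu)$. By Lemmas~\ref{struct} and~\ref{frame} and \eqref{vtheta}, $V\mu=O(1-\mu)$, while $Vv$ and $V\theta$ are $O(\sigma_0)$. Hence
\[
\mu\pa_\mu f_0=\pa_sf_0+Vf_0=(\pa_s+G^0E\pa_E)\bar f_0+O(\sigma_0+1-\mu).
\]
Along a generator $d\log E/ds=-r\kappa$, so \eqref{exp} gives $G^0=-r\kappa+O(\sigma_0+\rho^{1/5})$. We integrate in $\mu$ and use $|\theta-\omega|\lesssim(1-\mu)\sigma_0+\rho$. This gives
\begin{multline*}
f_0=\bar f_0(t,\omega,u,E)-(1-\mu)\big(r\pa_1-r\kappa E\pa_E\big)\bar f_0\big|_{u=\omega}\\
+O\big(\rho+(1-\mu)(\sigma+1-\mu+\rho^{1/5})\big).
\end{multline*}
Now $1-\mu=\rho/(\rho+\sigma^2)$, and the area element of $S^2$, integrated around the axis $\omega$, is $\pi\,d(\sigma^2)/|z|$. So $1-\mu$ integrates to $\pi\rho\log(1/\rho)+O(\rho)$, and the error terms integrate to $O(\rho)$. An integration by parts in $E$ gives the formula.
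\end{proof}

Neither conclusion is an effect of the gauge. Differentiability of a scalar is preserved by $C^1$ changes of coordinates. In case (b), take the geodesic leaving the cone with tangent $e_0$. Its frame components change by $O(\rho)$, so the Ricci tensor evaluated on its tangent is not a Lipschitz function of proper time. The coefficient $J$ is non-zero already for $\tilde g=r^2\mathring g$ and a non-zero isotropic $\bar f_0=\varphi(E)$, since then $\kappa=\bar T_{11}/\tau>0$.

\section{Conclusion.}

Free data for the Einstein--Vlasov system on a light cone, with massive and massless particles and with matter at the vertex, have a geometrically unique regular development near the vertex. The metric is smooth inside the cone, although the distribution function need not be. The result is local. We have assumed compact momentum support, with the positive masses and the energies of massless particles bounded away from zero. We have not determined which data have a development that is smooth up to the cone and its vertex; by Theorem~\ref{sharp}, being the trace of smooth fields is not enough.

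\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{AMY} N. Athanasiou, P. Mondal and S.-T. Yau, Semi-global existence and trapped surface formation for the Einstein--Vlasov system, arXiv:2510.12429.

\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009.

\bibitem{CBC} Y. Choquet-Bruhat and P. T. Chru\'sciel, Cauchy problem with data on a characteristic cone for the Einstein--Vlasov equations, arXiv:1206.0390.

\bibitem{CCM} Y. Choquet-Bruhat, P. T. Chru\'sciel and J. M. Mart\'{\i}n-Garc\'{\i}a, The Cauchy problem on a characteristic cone for the Einstein equations in arbitrary dimensions, Ann. Henri Poincar\'e 12 (2011), 419--482.

\bibitem{Chr} P. T. Chru\'sciel, The existence theorem for the general relativistic Cauchy problem on the light-cone, Forum Math. Sigma 2 (2014), e10; arXiv:1209.1971.

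\bibitem{ChP} P. T. Chru\'sciel and T.-T. Paetz, The many ways of the characteristic Cauchy problem, Class. Quantum Grav. 29 (2012), 145006; arXiv:1203.4534.

\bibitem{DY} W. Dai and S. Yang, Characteristic initial value problem for nonlinear wave equation with singular initial data, arXiv:2401.17662.

\bibitem{Dossa} M. Dossa, Espaces de Sobolev non isotropes, \`a poids et probl\`emes de Cauchy quasi-lin\'eaires sur un cono\"{\i}de caract\'eristique, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 66 (1997), 37--107.

\bibitem{FJS} D. Fajman, J. Joudioux and J. Smulevici, A vector field method for relativistic transport equations with applications, Anal. PDE 10 (2017), 1539--1612.

\bibitem{Kl} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985), 321--332.

\bibitem{LR} H. Lindblad and I. Rodnianski, The global stability of Minkowski space-time in harmonic gauge, Ann. of Math. 171 (2010), 1401--1477.

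\bibitem{LT} H. Lindblad and M. Taylor, Global stability of Minkowski space for the Einstein--Vlasov system in the harmonic gauge, Arch. Ration. Mech. Anal. 235 (2020), 517--633.

\bibitem{Pat} J. B. Patenou, On the initial data constraints on the light cone for the Einstein--Vlasov system, arXiv:1711.02436; see also C. R. Math. 355 (2017), 187--192.

\bibitem{Rendall} A. D. Rendall, Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations, Proc. Roy. Soc. London A 427 (1990), 221--239.

\bibitem{SSW} D. Shen, Y. Song and J. Wan, Weak null singularities for the Einstein--Vlasov system, arXiv:2611.15318.

\bibitem{Tad} C. Tadmon, The Goursat problem for the Einstein--Vlasov system: (II) The evolution of initial data, C. R. Math. 351 (2013), 277--280.

\bibitem{Tay} M. Taylor, The global nonlinear stability of Minkowski space for the massless Einstein--Vlasov system, arXiv:1602.02611.

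\end{thebibliography}

\end{document}
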